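# Johnson's and Helemskii's amenability beyond Fréchet algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pirkovskii and Piszczek characterized topological amenability by derivations for Fréchet algebras and complete barrelled DF-algebras. We extend their theorem to all complete locally convex algebras with jointly continuous multiplication, and add a criterion in terms of approximate diagonals. We then show that Helemskii's amenability is much stronger. Relative to all complete modules it is equivalent to contractibility. The same holds relative to complete barrelled DF-modules for separable algebras and for all Köthe co-echelon algebras. This answers their question whether the two notions of amenability differ in the DF setting. We also prove their conjecture that flatness and topological flatness are independent.

## 1. Introduction

### Definitions

All algebras and modules are complete complex locally convex spaces with jointly continuous products and actions. The only exception is the dual $Y'$ of a module $Y$. Modules over unital algebras are unital in the flatness tests below, which loses nothing [P1, §4]. We write $E^\sim$ for the completion of $E$, $A_+$ for the unitization of $A$, and $A^e=A_+\widehat\otimes A_+^{\rm op}$. The product map is $\pi:A^e\to A_+$.

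Call a class $\mathcal C$ of complete locally convex spaces *closed* if it contains the Banach spaces and is stable under isomorphisms, finite products, $\widehat\otimes$, and completed Hausdorff quotients. Such a class is also stable under complemented subspaces. Examples are the Banach spaces, the Fréchet spaces ($\mathsf{Fr}$), the complete DF-spaces, the complete barrelled DF-spaces ($\mathsf{CBDF}$), and all complete spaces ($\mathsf{CLCS}$).

A short exact sequence of modules is *admissible* if it splits as a sequence of locally convex spaces. Let $X$ be a left module over an algebra $R$. Following [H] and [PP], we say that, relative to $\mathcal C$:

- $X$ is *flat* if $-\widehat\otimes_RX$ takes admissible sequences of right modules in $\mathcal C$ to algebraically exact sequences;
- $X$ is *topologically flat* if $-\widehat\otimes_RX$ takes admissible monomorphisms in $\mathcal C$ to topological embeddings (see [PP, Proposition 3.4]).

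An algebra $A$ is *H-amenable* (amenable in Helemskii's sense), *topologically amenable*, or *contractible* if the $A^e$-module $A_+$ is, respectively, flat, topologically flat, or projective.

### Previous results

For Banach algebras, Johnson [J1, J2] and Helemskii–Sheinberg [HS] proved that three conditions are equivalent: all continuous derivations into dual bimodules are inner; there is a bounded approximate diagonal; $A_+$ is flat relative to Banach modules.

Pirkovskii extended the derivation criterion to Fréchet algebras [P2]. For *locally $m$-convex Fréchet* algebras he characterized amenability by locally bounded approximate identities and diagonals, notions he introduced in [P1].

Pirkovskii and Piszczek [PP, Theorem 3.18] proved the following. If $\mathcal C\in\{\mathsf{Fr},\mathsf{CBDF}\}$, then $A\in\mathcal C$ is topologically amenable if and only if every continuous derivation $A\to Y'$ with $Y\in\mathcal C$ is inner. By results of Piszczek, H-amenability implies this property in $\mathsf{CBDF}$, and is equivalent to contractibility for the co-echelon algebras $k_p(V)$ with $1\le p<\infty$; see [PP, Corollary 3.19 and Theorem 4.4].

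The paper [PP] leaves open whether H-amenability and Johnson's amenability differ for DF-algebras. It also conjectures that neither flatness nor topological flatness implies the other [PP, Remark 3.2]. I know of no later solution of either problem.

### New results

**Theorem A.** *Let $\mathcal C$ be any closed class and $A\in\mathcal C$ an algebra. The following are equivalent.*

*(a) $A$ is topologically amenable relative to $\mathcal C$.*

*(b) For every bimodule $Y\in\mathcal C$, every derivation $D:A\to Y'$ for which $(a,y)\mapsto D(a)(y)$ is jointly continuous is inner.*

*(c) For every continuous seminorm $p$ on $A^e$ there is $C$ such that, for every finite $F\subset A$ and $\varepsilon>0$, some $m\in A^e$ satisfies*
$$\pi(m)=1,\qquad p(m)\le C,\qquad p(am-ma)<\varepsilon\quad(a\in F).$$

*If $A$ is a DF-space, these are also equivalent to:*

*(d) There is a bounded net $(m_\lambda)$ in $A^e$ with $\pi(m_\lambda)=1$ and $am_\lambda-m_\lambda a\to0$ for all $a\in A$.*

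*Moreover, H-amenability relative to $\mathcal C$ implies (a).*

By (c), topological amenability does not depend on $\mathcal C$. In $\mathsf{Fr}$ and $\mathsf{CBDF}$ the derivations in (b) are exactly the continuous ones [PP, Corollary 3.7], so Theorem A contains the theorem of Pirkovskii and Piszczek. In general, joint continuity cannot be weakened to continuity (Example 3.6).

Say that a space has the *local approximation property* if it has a fundamental system of seminorms whose local Banach spaces have the approximation property.

**Theorem B.**

1. *An algebra is H-amenable relative to $\mathsf{CLCS}$ if and only if it is contractible.*
2. *Suppose that $A\in\mathsf{CBDF}$ is separable or has the local approximation property. Then $A$ is H-amenable relative to $\mathsf{CBDF}$ if and only if it is contractible. Under the local approximation property, such an algebra is a Montel space.*

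**Corollary C.** *Relative to $\mathsf{CBDF}$:*

1. *Every infinite-dimensional amenable Banach algebra with the approximation property is topologically amenable but not H-amenable. Examples are $c_0$, $C[0,1]$ and $\ell_1(\mathbb Z)$.*
2. *A Köthe co-echelon algebra of any order (completed, if the order is $0$) is H-amenable if and only if it is contractible. The algebra $k_\infty(V)$ is H-amenable if and only if it is a Montel space and some weight $v_n$ is bounded.*

For comparison, $k_\infty(V)$ is topologically amenable if and only if some $v_n$ is bounded [PP, Theorem 4.5].

**Theorem D.** *Both in $\mathsf{CBDF}$ and in $\mathsf{CLCS}$, there are topologically flat modules that are not flat, and flat modules that are not topologically flat.*

I do not know whether the additional hypothesis in Theorem B(2) can be removed. Proposition 4.1 gives a necessary condition that holds without it.

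## 2. Preliminaries

We use the following standard facts; see [K, §§27, 29, 41] and [Ja, Chapters 12, 15].

**(F1)** A DF-space has a fundamental sequence of bounded sets, and strongly bounded sequences in its dual are equicontinuous. Hence any sequence of continuous functionals becomes equicontinuous after multiplication by suitable positive scalars.

**(F2)** If $E$ is a DF-space and $N$ is a closed subspace, then $(E/N)^\sim$ is a DF-space, barrelled if $E$ is. Each of its bounded sets lies in the closure of the image of a bounded subset of $E$.

**(F3)** If $E,F$ are DF-spaces, then so is $E\widehat\otimes F$, and it is barrelled if both are. Each of its bounded sets lies in the closed absolutely convex hull of some $D_1\otimes D_2$ with $D_1,D_2$ bounded. The functor $E\widehat\otimes-$ commutes with countable direct sums of Banach spaces.

**(F4)** Let $\Lambda$ be the space of all scalar families on which a given directed separating system of seminorms $\sum_\gamma w_\gamma|x_\gamma|$ is finite. For complete $E$, the space $E\widehat\otimes\Lambda$ consists of the $E$-valued families on which all seminorms $\sum_\gamma w_\gamma p(y_\gamma)$ are finite, where $p$ runs over the continuous seminorms of $E$. These seminorms define its topology.

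**(F5)** A Montel DF-space is separable, and its bounded sets are metrizable.

In Sections 2–4 we put $B=A^e$ and $I=\ker\pi$, a closed left ideal of $B$. The map $P(u)=u-\pi(u)\otimes1$ is a continuous projection of $B$ onto $I$, with $P(1)=0$.

Put $\delta(a)=a\otimes1-1\otimes a$, so that $\delta(a)m=am-ma$. Since $P(a\otimes b)=-(a\otimes1)\delta(b)$, the span of $B\delta(A)$ is dense in $I$.

For continuous seminorms on an algebra, write $p\prec q$ if $p\le q$ and $p(uw)\le q(u)q(w)$ for all $u,w$. Every $p$ admits such a $q$.

An $A$-bimodule is the same as a right $B$-module, via $y(a\otimes b)=bya$. Write $YI$ for the span of the elements $yt$ with $y\in Y$, $t\in I$. By [P1, Proposition 3.1],
$$Y\widehat\otimes_BA_+=T(Y):=(Y/\overline{YI})^\sim .$$
We denote the class of $y$ in $T(Y)$ by $[y]$. Note that $T(B)=B/I$.

The algebra $A$ is contractible exactly when $\pi$ has a module right inverse, that is, when some $d\in1+I$ satisfies $Id=0$. In that case $y\mapsto yd$ is a projection with kernel $\overline{YI}$. Thus $T(Y)\cong Yd$ naturally, and $T$ is exact. So contractible algebras are H-amenable relative to every closed class containing them.

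Condition (c) is equivalent to the following.

**(L)** *For every continuous seminorm $p$ on $B$ there is $C_p$ such that, for every finite $F\subset I$ and $\varepsilon>0$, some $m\in1+I$ satisfies $p(m)\le C_p$ and $p(tm)<\varepsilon$ for all $t\in F$.*

Clearly (L) implies (c). Conversely, take $q\succ p$, approximate $t\in F$ in $q$ by $t'=\sum u_j\delta(a_j)$, and apply (c) for $q$ in the estimate
$$p(tm)\le q(t-t')q(m)+\sum_j q(u_j)\,q(\delta(a_j)m).$$

## 3. Proof of Theorem A

A *pairing* on a right $B$-module $Y$ is a jointly continuous bilinear form $\varphi$ on $Y\times I$ such that $\varphi(yu,t)=\varphi(y,ut)$ for all $u\in B$. Consider two conditions, each required for all modules $Y\in\mathcal C$ and all pairings $\varphi$ on them.

**(E)** There is $\psi\in Y'$ with $\varphi(y,t)=\psi(yt)$ for all $y\in Y$, $t\in I$.

**(S)** The numbers $\sum_i\varphi(y_i,t_i)$ stay bounded when the finite sums $\sum_i y_it_i$ stay in a bounded subset of $Y$.

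Clearly (E) implies (S). We will prove
$$\text{(a)}\Rightarrow\text{(E)}\Rightarrow\text{(S)}\Rightarrow\text{(L)}\Rightarrow\text{(a)},\qquad \text{(E)}\Leftrightarrow\text{(b)}.$$

**Lemma 3.1.** *If $A$ is topologically amenable relative to $\mathcal C$, then (E) holds. If $A$ is H-amenable relative to $\mathcal C$, then (S) holds, and $Y\to T(Y)$ is onto for every module $Y\in\mathcal C$.*

*Proof.* Put $Z=Y\widehat\otimes B$, and let $K$ be the kernel of the action map $Z\to Y$. The sequence
$$0\to K\to Z\to Y\to0\tag{1}$$
is admissible, being split by $y\mapsto y\otimes1$. The module $K$ is the closed span of the elements $y\otimes u-yu\otimes1$.

Given a pairing $\varphi$, define $\Phi\in Z'$ by $\Phi(y\otimes u)=\varphi(y,Pu)$. For $t\in I$,
$$\Phi\big((y\otimes u-yu\otimes1)t\big)=\varphi(y,ut)-\varphi(yu,t)=0.$$
So $\Phi$ induces a continuous functional on $T(K)$. Given a representation $w=\sum y_it_i$, put $k=\sum y_i\otimes t_i-w\otimes1\in K$. Then
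$$\Phi(k)=\sum\varphi(y_i,t_i),\qquad [k]=-[w\otimes1]\ \text{ in }T(Z).\tag{2}$$

If $A$ is topologically amenable, then $T(K)\to T(Z)$ is a topological embedding. By Hahn–Banach, our functional extends to some $\Psi\in T(Z)'$. By (2), $\psi(y)=-\Psi[y\otimes1]$ satisfies (E).

Now let $A$ be H-amenable, and suppose that (S) fails. After rescaling, we find $w_n$ and $k_n$ as in (2) such that $(2^nw_n)$ is bounded and $\Phi(k_n)=1$. Let $(e_n)$ be the unit vector basis of $\ell_1$, and put
$$v=-\sum_n e_n\otimes(w_n\otimes1)\in\ell_1\widehat\otimes Z .$$
The image of $[v]$ in $T(\ell_1\widehat\otimes Y)$ is zero, because $w_n\in YI$. Tensoring (1) with $\ell_1$ gives an admissible sequence in $\mathcal C$. By flatness, $[v]$ is the image of some $z\in T(\ell_1\widehat\otimes K)$.

The $n$-th coordinate $z_n\in T(K)$ of $z$ has the same image in $T(Z)$ as $[k_n]$. The map $T(K)\to T(Z)$ is injective, so $z_n=[k_n]$. But $\mathrm{id}\otimes\Phi$ induces a map $T(\ell_1\widehat\otimes K)\to\ell_1$, and this map sends $z$ to $(1,1,\dots)$. This contradiction proves (S).

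Finally, $\overline{ZI}$ is the range of the projection $\mathrm{id}\otimes P$. Hence $Z/\overline{ZI}$ is complete and $Z\to T(Z)$ is onto. By flatness $T(Z)\to T(Y)$ is onto. The composite factors through $Y$, so $Y\to T(Y)$ is onto. ∎

The classical Banach algebra argument would now use the test module $I'$, which need not be available in $\mathcal C$. We replace it by a module given by generators and relations.

**Lemma 3.2.** *(S) implies (L).*

*Proof.* Fix $p\prec q$. Let $E_p\subset E_q$ be the Banach duals of the seminormed spaces $(I,p)$ and $(I,q)$. For $f\in E_p$ and $t\in I$, define $f\cdot t\in E_q$ by $(f\cdot t)(s)=f(ts)$.

Let $Y\in\mathcal C$ be the completed quotient of $E_q\widehat\otimes B$ by the closed submodule generated by the elements
$$f\otimes t-(f\cdot t)\otimes1\qquad(f\in E_p,\ t\in I).$$
Write $\hat g$ for the class of $g\otimes1$. The form $(g\otimes u,s)\mapsto g(us)$ is jointly continuous and vanishes on this submodule. It therefore induces a pairing $\varphi$ on $Y$. For $f_i\in E_p$ and $t_i\in I$ we have
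$$\sum\hat f_it_i=\Big(\sum f_i\cdot t_i\Big)^{\wedge},\qquad\sum\varphi(\hat f_i,t_i)=\sum f_i(t_i).$$
The unit ball of $E_q$ has bounded image in $Y$. By (S) and homogeneity there is $C$, independent of the $f_i$, the $t_i$ and their number, such that
$$\Big|\sum f_i(t_i)\Big|\le\sup\Big\{\Big|\sum f_i(t_ie)\Big|:e\in I,\ q(e)\le C\Big\}.$$
Apply the bipolar theorem in the seminormed space $(I,p)^n$. It shows that $(t_1,\dots,t_n)$ lies in the closure of $\{(t_1e,\dots,t_ne):e\in I,\ q(e)\le C\}$. Taking $m=1-e$ gives (L) with $C_p=p(1)+C$. ∎

**Lemma 3.3.** *(L) implies (a).*

*Proof.* Let $Y$ be a closed submodule of a module $Z$, and let $r$ be a continuous seminorm on $Z$. Choose continuous seminorms $r'$ and $p$ with $r(zu)\le r'(z)p(u)$.

Suppose that $y\in Y$ and $y=z+\sum z_it_i$ with $z,z_i\in Z$ and $t_i\in I$. For $m\in1+I$ we have $ym\in y+YI$ and
$$r(ym)\le r'(z)p(m)+\sum r'(z_i)p(t_im).$$
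By (L), it follows that $\inf r(y+YI)\le C_p\inf r'(y+ZI)$. Hence $T(Y)\to T(Z)$ is a topological embedding. ∎

**Lemma 3.4.** *(E) is equivalent to (b).*

*Proof.* The actions on $Y'$ are $(af)(y)=f(ya)$ and $(fa)(y)=f(ay)$. So the inner derivations are the maps of the form $D(a)(y)=\psi(y\delta(a))$ with $\psi\in Y'$.

Assume (E), and let $D$ be as in (b). Put $D(1)=0$, and define a jointly continuous form on $Y\times B$ by $\varphi(y,a\otimes b)=D(a)(by)$. The derivation identity gives
$$\varphi\big(y,(a\otimes b)u\big)=\varphi(bya,u)+D(a)\big(\pi(u)by\big)\qquad(u\in B).$$
So $\varphi$ restricts to a pairing. Since $\varphi(y,\delta(a))=D(a)(y)$, condition (E) shows that $D$ is inner.

Assume (b), and let $\varphi$ be a pairing. We have $\delta(ab)=(a\otimes1)\delta(b)+(1\otimes b)\delta(a)$, so $D(a)=\varphi(\cdot,\delta(a))$ is a derivation as in (b). Hence some $\psi\in Y'$ satisfies $\varphi(y,t)=\psi(yt)$ for all $t\in\delta(A)$. This identity extends to $t\in B\delta(A)$, and then to $I$ by linearity and continuity. ∎

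**Lemma 3.5.** *If $A$ is a DF-space and (L) holds, there is a bounded net $(m_\lambda)$ in $1+I$ with $tm_\lambda\to0$ for all $t\in I$.*

*Proof.* The space $I$ is complemented in $B$, so it is a DF-space. Consider finite sums
$$g_n=\sum_if_{in}\cdot t_{in}\in I',\qquad\theta_n=\sum_if_{in}(t_{in}),$$
with $f_{in}\in I'$ and $t_{in}\in I$. We claim that $(\theta_n)$ is bounded whenever $(g_n)$ is strongly bounded.

By (F1), there is a continuous seminorm $p$ on $B$ such that $|g_n|\le p$ on $I$ for all $n$, and every $f_{in}$ is $p$-continuous. For each $n$, (L) gives $e\in I$ with $p(e)\le p(1)+C_p$ and $|\theta_n-g_n(e)|\le1$. Thus $|\theta_n|\le p(1)+C_p+1$, which proves the claim.

It follows that some bounded absolutely convex set $D\subset I$ satisfies
$$\Big|\sum f_i(t_i)\Big|\le\sup_{e\in D}\Big|\sum f_i(t_ie)\Big|$$
for all finite families $f_i\in I'$, $t_i\in I$. Indeed, let $(D_n)$ be an increasing fundamental sequence of absolutely convex bounded sets. If the inequality failed for every $nD_n$, we could arrange $\theta_n=n$ and $\sup_{D_n}|g_n|\le1$, contradicting the claim.

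By the bipolar theorem, every $(t_1,\dots,t_n)\in I^n$ lies in the closure of $\{(t_ie)_i:e\in D\}$. So the required net can be chosen in $1-D$. ∎

Lemma 3.5 gives (c)⇒(d) for DF-algebras, and (d)⇒(c) is trivial. H-amenability implies (S) by Lemma 3.1, and hence implies (a). Theorem A is proved.

**Example 3.6.** Let $A=c_0$, which satisfies (c). Let $Y=\ell_1$ with the seminorms $\sum|c_iy_i|$, $c\in c_0$. This is a complete bimodule, with the pointwise right action and the zero left action. Its bounded sets are the norm bounded sets, by the uniform boundedness principle. So its strong dual is the Banach space $c_0$.

The identity map $A\to Y'$ is a continuous derivation. It is not inner, because $c_0$ has no unit. Thus the literal statement of [PP, Theorem 3.18] does not extend to $\mathsf{CLCS}$.

## 4. Proofs of Theorem B and Corollary C

We saw in Section 2 that contractibility implies H-amenability. For the converses we use the surjectivity of $Y\to T(Y)$. We construct a module $Y$ and an element of $T(Y)$ whose lifts turn approximate diagonals into exact ones.

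### Proof of Theorem B(1)

Let $A$ be H-amenable relative to $\mathsf{CLCS}$. Then (L) holds. On the finitely supported sequences $b=(b_k)$ in $B$, consider the seminorms
$$r_{p,F}(b)=\sum_k\Big(p(b_k)+\sum_{t\in F_k}p(tb_k)\Big).$$
Here $p$ is any continuous seminorm on $B$, and $F=(F_k)$ is any sequence of finite subsets of $I$. If $p\prec q$, then $r_{p,F}(bu)\le r_{q,F}(b)q(u)$. So the completion $Y$ is a right $B$-module.

The coordinate maps extend to continuous module maps $Y\to B$. Every $r_{p,F}$ is finite on the coordinate sequence of any element of $Y$, as one sees by considering finite partial sums.

Let $y_k$ have $1$ in position $k$ and $0$ elsewhere. We have $[y_k]=[y_km]$ for all $m\in1+I$. By (L), the quotient seminorm of $r_{p,F}$ is therefore at most $C_p$ on $[y_k]$. So the sequence $([y_k])$ is bounded, and $\sum2^{-k}[y_k]$ converges in $T(Y)$.

By Lemma 3.1 this sum lifts to some $y\in Y$. Let $b_k$ be the coordinates of $y$. Applying the induced coordinate maps $T(Y)\to B/I$ gives $m_k:=2^kb_k\in1+I$.

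For every continuous seminorm $q$ on $B$,
$$q(Im_k)=\{0\}\quad\text{for all sufficiently large }k.\tag{3}$$
Otherwise we could choose $t_k\in I$ with $q(t_kb_k)=1$ for infinitely many $k$. The choice $F_k=\{t_k\}$ for those $k$ would make $r_{q,F}$ infinite on $(b_k)$.

Put $d_k=m_km_{k-1}\cdots m_1\in1+I$. Given $p$, apply (3) with $q\succ p$. It gives $p(Id_k)=\{0\}$ for all large $k$. Since
$$d_{k+1}-d_k=(m_{k+1}-1)d_k\in Id_k,$$
the sequence $(d_k)$ is Cauchy. Its limit $d\in1+I$ satisfies $Id=0$, so $A$ is contractible. ∎

### The DF case

Here the test module must be a barrelled DF-space. Its arrangement in rows is modelled on Köthe's incomplete LB-space [K, §31.6].

**Proposition 4.1.** *Let $A\in\mathsf{CBDF}$ be H-amenable relative to $\mathsf{CBDF}$. For every countable set $S\subset I$ and every continuous seminorm $p$ on $B$, there is $d\in1+I$ with $p(td)=0$ for all $t\in S$.*

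*Proof.* Take $q\succ p$. By Theorem A and Lemma 3.5, there is a bounded sequence $(m_n)$ in $1+I$ with $q(tm_n)\to0$ for all $t\in S$.

*The module.* Let
$$G=\ell_1(\mathbb N^2)\oplus\bigoplus_{k\in\mathbb N}\ell_1\in\mathsf{CBDF}.$$
Its elements are pairs $(\xi,\eta)$ of summable matrices, where $\eta$ has finitely many nonzero rows. Define a continuous right module map $\Theta:G\widehat\otimes B\to B^{\mathbb N^2}$ by
$$\Theta\big((\xi,\eta)\otimes u\big)_{kj}=\Big(\sum_{n\ge j}\xi_{kn}m_n+2^j\eta_{kj}\Big)u .$$
Let $Y_0$ be the range of $\Theta$ with the *quotient* topology, and put $Y=Y_0^\sim$. Then $Y$ is a right $B$-module in $\mathsf{CBDF}$. The coordinate maps extend to continuous module maps $Y\to B$.

*An element of $T(Y)$.* Let $E_{kj}$ denote the scalar matrix units, and put
$$e_{kj}=\Theta\big((0,2^{-j}E_{kj})\otimes1\big),\qquad g_{kn}=\Theta\big((E_{kn},0)\otimes1\big).$$
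The matrix $e_{kj}$ has $1$ in position $(k,j)$ and $0$ elsewhere, and $g_{kn}=\sum_{j\le n}e_{kj}m_n$. The set of all $g_{kn}$ is bounded in $Y$. For each $k$ the series $s_k=\sum_je_{kj}$ converges in $Y$, because $\sum_j(0,2^{-j}E_{kj})$ converges in $G$.

Since $m_n\in1+I$,
$$[g_{kn}]=\sum_{j\le n}[e_{kj}]\longrightarrow[s_k]\qquad(n\to\infty).$$
Hence $([s_k])$ is bounded, and $\sum2^{-k}[s_k]$ converges in $T(Y)$. By Lemma 3.1 this sum lifts to some $y\in Y$. Applying the maps $T(Y)\to B/I$, we see that the coordinates of $y$ satisfy $y_{kj}\in2^{-k}+I$.

*One row of the lift converges.* By (F2) and (F3), there are bounded sets $D_1\subset G$ and $D_2\subset B$ such that $y$ lies in the closed absolutely convex hull of $\Theta(D_1\otimes D_2)$ in $Y$. A bounded subset of a direct sum lies in finitely many summands. So we can fix $k$ such that row $k$ of $\eta$ vanishes for all $(\xi,\eta)\in D_1$. Let $M$ bound $\|\xi\|_1$ on $D_1$.

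Row $k$ of an element of $\Theta(D_1\otimes D_2)$ has the form $c_j=\sum_{n\ge j}\xi_{kn}m_nu$. Thus, for every continuous seminorm $r$ on $B$ and every $t\in S$,
$$\sum_jr(c_j-c_{j+1})\le M\sup_{n\in\mathbb N,\ u\in D_2}r(m_nu)<\infty,\tag{4}$$
$$p(tc_j)\le M\,\sup_{n\ge j}q(tm_n)\,\sup_{u\in D_2}q(u).\tag{5}$$
Both inequalities are preserved by absolutely convex combinations and by coordinatewise limits. So they hold for $c_j=y_{kj}$.

By (4), the sequence $(y_{kj})_j$ is Cauchy, and so converges to some $c\in2^{-k}+I$. By (5), $p(tc)=0$ for all $t\in S$. Take $d=2^kc$. ∎

**Lemma 4.2.** *A separable DF-space $E$ has a continuous norm.*

*Proof.* Let $(x_k)$ be dense in $E$, and let $(D_j)$ be a fundamental sequence of bounded sets. For each finite tuple $s=(s_1,\dots,s_n)$ of positive integers, put
$$N_s=\{f\in E':\ \sup\nolimits_{D_j}|f|\le s_j\text{ for }j\le n\}.$$
Choose a countable set $G_s\subset N_s$ that is dense for pointwise convergence on $\{x_k\}$.

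Given $f\in E'$, choose integers $s_j>\sup_{D_j}|f|$. Then choose $g_n\in G_{(s_1,\dots,s_n)}$ with $|(g_n-f)(x_k)|<1/n$ for $k\le n$. The sequence $(g_n)$ is strongly bounded, hence equicontinuous, so it converges to $f$ at every point of $E$.

Therefore the countable set $\bigcup_sG_s$ separates points. By (F1) we can rescale it to an equicontinuous sequence $(f_n)$. Then $\sup_n|f_n|$ is a continuous norm. ∎

### Proof of Theorem B(2)

Let $A$ be H-amenable relative to $\mathsf{CBDF}$.

*Suppose that $A$ is separable.* Then so are $B$ and $I=P(B)$. Apply Proposition 4.1 to a countable dense subset of $I$ and a continuous norm on $B$. We get $d\in1+I$ with $Id=0$, so $A$ is contractible.

*Suppose that $A$ has the local approximation property.* We show that $A$ is Montel. It is then separable by (F5), and the first case applies. We adapt the classical argument that contractible Banach algebras with the approximation property are finite-dimensional, which goes back to Taylor and Selivanov.

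Since $A$ is complete and barrelled, it suffices to show that every countable bounded set $H\subset A$ is totally bounded for every continuous seminorm $r$ on $A_+$. Choose seminorms $r\prec q\prec s$ on $A_+$, with local Banach spaces $L_r,L_q,L_s$, such that $L_q$ has the approximation property. Multiplication induces contractive bilinear maps $\mu:L_q\times L_q\to L_r$ and $L_s\times L_s\to L_q$. We write the second as a product and suppress the canonical linking maps.

Proposition 4.1 gives $d\in B$ with $\pi(d)=1$ and $(q\otimes q)(xd-dx)=0$ for all $x\in H$. For a bounded operator $U$ on $L_q$, define $\Lambda_U:B\to L_r$ by $\Lambda_U(a\otimes b)=\mu(Ua,b)$. This map is $(q\otimes q)$-continuous. So for $x\in H$ we have, in $L_r$,
$$x=\Lambda_{\rm id}(dx)=\Lambda_U(xd)+\Lambda_{{\rm id}-U}(dx).$$
Write the image of $d$ in $L_s\widehat\otimes L_s$ as $\sum a_i\otimes b_i$, with $a_i\to0$ and $\sum\|b_i\|\le1$. Then
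$$x=\sum_i\mu\big(U(xa_i),b_i\big)+\sum_i\mu\big(a_i-Ua_i,\,b_ix\big)\qquad(x\in H).$$

If $U$ has finite rank, the first sum is a compact operator $L_s\to L_r$ applied to $x$, since it is a norm convergent series of finite rank operators. The second sum has norm at most $s(x)\sup_i\|a_i-Ua_i\|_{L_q}$. By the approximation property, a suitable finite rank $U$ makes this arbitrarily small, uniformly on $H$. Hence $H$ is totally bounded in $L_r$. ∎

### Proof of Corollary C

(1) The unitization of such an algebra is amenable, so it has a bounded approximate diagonal $(m_\lambda)$ [J2]. Adding $(1-\pi(m_\lambda))\otimes1$ to $m_\lambda$ gives (d). The algebra is thus topologically amenable. It is not a Montel space, so it is not H-amenable by Theorem B(2).

(2) The algebras of order $p<\infty$, including the completed algebras of order $0$, are separable. So Theorem B(2) applies to them.

Now let $A=k_\infty(V)=\operatorname{ind}_n\ell_\infty(v_n)$. For sequences $\varepsilon_n>0$, the absolutely convex sets
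$$U_\varepsilon=\bigcup_N\Big\{x:\ |x|\le\max_{n\le N}\varepsilon_n/v_n\Big\}$$
form a basis of neighbourhoods of zero. Indeed, $U_\varepsilon$ contains the ball of radius $\varepsilon_n$ of each $\ell_\infty(v_n)$, and it is contained in the algebraic sum of these balls.

The gauge $q$ of $U_\varepsilon$ is a lattice seminorm with $q(|x|\vee|y|)=\max(q(x),q(y))$. Its local Banach space is therefore an AM-space, and AM-spaces have the approximation property. So Theorem B(2) applies to $A$. In particular, if $A$ is H-amenable then it is Montel, and some $v_n$ is bounded by Theorem A and [PP, Theorem 4.5].

Conversely, suppose that $A$ is Montel and some $v_n$ is bounded. Contractibility of co-echelon algebras was studied by Piszczek (see [PP, §5]); we include the short argument needed here. The algebra $A$ has a unit $1_A$. The indicators $1_F$ of finite sets form a bounded net converging coordinatewise to $1_A$. By compactness, the net converges in $A$.

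Let $e_i$ be the unit vectors. Averaging $(\sum_F\pm e_i)\otimes(\sum_F\pm e_i)$ over signs, with the same signs in both factors, gives
$$(q\otimes q)\Big(\sum_{i\in F}e_i\otimes e_i\Big)\le q(1_F)^2.$$
So $\Delta=\sum_ie_i\otimes e_i$ converges. The element $d=\Delta+(1-1_A)\otimes(1-1_A)$ satisfies $\pi(d)=1$ and $ad=da$ for all $a\in A$. Hence $A$ is contractible. ∎

## 5. Proof of Theorem D

For $A=c_0$, the $A^e$-module $A_+$ is topologically flat relative to both classes, by Theorem A. By Corollary C it is not flat relative to $\mathsf{CBDF}$, and so it is not flat relative to $\mathsf{CLCS}$.

For the other direction, let $R$ be the algebra of lower triangular $2\times2$ matrices. A left $R$-module is a continuous linear map $X=(u:X_1\to X_2)$. A right $R$-module is a continuous linear map $Y=(v:Y_2\to Y_1)$. By the universal property, $Y\widehat\otimes_RX$ is the completed Hausdorff cokernel of
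$$\partial:Y_2\widehat\otimes X_1\to W:=(Y_1\widehat\otimes X_1)\oplus(Y_2\widehat\otimes X_2),\qquad\partial=(-v\otimes{\rm id},\ {\rm id}\otimes u).$$

**Lemma 5.1.** *If $X$ is topologically flat, then $u$ is a topological embedding. If, for every module $Y\in\mathcal C$, the map $\partial$ is injective and $Q=W/\operatorname{im}\partial$ is Hausdorff and complete, then $X$ is flat relative to $\mathcal C$.*

*Proof.* Tensoring the admissible inclusion $(0\to\mathbb C)\subset({\rm id}:\mathbb C\to\mathbb C)$ with $X$ gives the map $u$. This proves the first claim.

Under the second hypothesis there is a natural exact sequence
$$0\to Y_2\widehat\otimes X_1\to W\to Y\widehat\otimes_RX\to0.$$
As functors of $Y$, its first two terms take admissible sequences to exact sequences. By the $3\times3$ lemma, so does the third. ∎

### An example in $\mathsf{CLCS}$

Let $\Gamma$ be uncountable. Let $X_1$ and $X_2$ both be the space of finitely supported functions on $\Gamma$, with seminorms $\sum w_\gamma|x_\gamma|$. For $X_1$ allow all weights $w\ge0$, and for $X_2$ only countably supported weights. The identity map $u:X_1\to X_2$ is continuous. It is not an embedding, since $\sum|x_\gamma|$ is not continuous on $X_2$.

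In either case, a scalar family on which all the seminorms are finite has finite support. So both spaces are complete and (F4) applies. For complete $E$, the spaces $E\widehat\otimes X_1$ and $E\widehat\otimes X_2$ consist of the same families $(y_\gamma)$: those for which each continuous seminorm of $E$ vanishes on all but finitely many $y_\gamma$.

It follows that $\partial$ is injective, and that its range is the kernel of the continuous surjection
$$W\to Y_1\widehat\otimes X_2,\qquad(\alpha,\beta)\mapsto\alpha+v\beta.$$
Thus $Q$ is the vector space $Y_1\widehat\otimes X_2$ with a finer topology.

The seminorm $\sum w_\gamma p_1(\alpha_\gamma)+\sum w'_\gamma p_2(\beta_\gamma)$ on $W$ has quotient seminorm $\sum r_\gamma(y_\gamma)$, where
$$r_\gamma(y)=\inf_{b\in Y_2}\big(w_\gamma p_1(y-vb)+w'_\gamma p_2(b)\big).$$
To see this, optimize separately at the finitely many $\gamma$ with $p_1(y_\gamma)\ne0$, and take $\beta_\gamma=0$ elsewhere.

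A Cauchy net in $Q$ converges in the complete space $Y_1\widehat\otimes X_2$, and hence coordinatewise. Each $r_\gamma$ is continuous, so the seminorms $\sum r_\gamma(y_\gamma)$ are lower semicontinuous for coordinatewise convergence. Therefore the net converges in $Q$. By Lemma 5.1, $X$ is flat but not topologically flat.

### An example in $\mathsf{CBDF}$

Let $X_1=\bigoplus_k\ell_1$, viewed as the summable matrices with finitely many nonzero rows. Put
$$X_2=\ell_1(\mathbb N^2)\oplus X_1,\qquad u(x)=(x,Jx),\qquad(Jx)_{kj}=x_{kj}/j .$$
If $u$ were an embedding, there would be constants $C$ and $C_k$ with
$$\sum_{k,j}k|x_{kj}|\le C\sum_{k,j}|x_{kj}|+\sum_{k,j}C_k|x_{kj}|/j\qquad(x\in X_1).$$
Testing on the matrix unit $E_{kj}$ and letting $j\to\infty$ gives $k\le C$ for all $k$, which is absurd. So $X$ is not topologically flat.

Let $Y\in\mathsf{CBDF}$. By (F3) and (F4), $W$ is a DF-space. It consists of the triples $(\alpha,\beta,\gamma)$ of absolutely summable matrices with entries in $Y_1,Y_2,Y_2$ respectively, where $\alpha$ and $\gamma$ have finitely many nonzero rows. The map $\partial t=(-vt,t,Jt)$ is injective. Its range is the kernel of the continuous map
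$$\sigma:W\to(Y_1\times Y_2)^{\mathbb N^2},\qquad\sigma(\alpha,\beta,\gamma)_{kj}=(\alpha_{kj}+v\beta_{kj},\ \beta_{kj}-j\gamma_{kj}).$$
So $Q$ is Hausdorff, and $\sigma$ induces a continuous map $\tilde\sigma$ on $Q^\sim$.

*The map $\tilde\sigma$ is injective.* The truncations $\tau_H$ to subsets $H\subset\mathbb N^2$ commute with $\sigma$. They act equicontinuously on $W$, and hence on $Q$ and $Q^\sim$. Along finite sets $H$ they converge pointwise to the identity on $W$, and therefore also on $Q^\sim$.

For finite $H$, the map $\tilde\sigma:\tau_HQ\to(Y_1\times Y_2)^H$ is a topological isomorphism, with inverse induced by $(a,b)\mapsto(a,0,-Jb)$. So $\tau_HQ$ is complete and equals $\tau_HQ^\sim$. If $\tilde\sigma z=0$, then $\tau_Hz=0$ for all finite $H$, and so $z=0$.

*The space $Q$ is complete.* Let $z\in Q^\sim$. By (F2), $z$ is the limit of the classes of a bounded net $(\alpha_\lambda,\beta_\lambda,\gamma_\lambda)$ in $W$. By boundedness, all $\alpha_\lambda$ and $\gamma_\lambda$ are supported in one set $H=\{1,\dots,N\}\times\mathbb N$.

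On $\tau_HW$, the map $(\alpha,\beta,\gamma)\mapsto\partial\beta$ is a continuous projection onto $\tau_HW\cap\operatorname{im}\partial$. Hence $\tau_HQ$ is complete, and $\tau_Hz\in Q$.

The remainder $z'=z-\tau_Hz$ is the limit of the classes of $(0,\beta'_\lambda,0)$, where $\beta'_\lambda=\beta_\lambda-\tau_H\beta_\lambda$. Applying $\tilde\sigma$ shows that $\beta'_\lambda$ converges coordinatewise to some matrix $\beta$, and that $\tilde\sigma z'=(v\beta,\beta)$. The net $(\beta'_\lambda)$ is bounded in $Y_2\widehat\otimes\ell_1(\mathbb N^2)$, so $\beta$ is absolutely summable. By injectivity of $\tilde\sigma$, the element $z'$ is the class of $(0,\beta,0)$. Hence $z\in Q$.

By Lemma 5.1, $X$ is flat relative to $\mathsf{CBDF}$. Theorem D is proved. ∎

## 6. The closing conjecture of [PP]

Fix $0<c_j\le1$ with $c_j\to0$. Let $v_n(i,j)=c_j^n$ for $i<n$, and $v_n(i,j)=1$ for $i\ge n$. At the end of [PP] it is conjectured that the space $k_\infty(\mathbb N^2,V)$ is not isomorphic to the direct sum of a normed algebra and a contractible co-echelon algebra. This follows by looking at metrizability of bounded sets, the invariant behind Bierstedt and Bonet's dual density condition.

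The completion of a contractible co-echelon algebra is a Montel DF-space [PP, proof of Proposition 5.10]. By (F5), the bounded sets of such a direct sum are metrizable.

In $k_\infty(\mathbb N^2,V)$, the unit vectors $e_{ij}$ together with $0$ form a bounded set, and $e_{ij}\to0$ as $j\to\infty$ for each $i$. If this set were metrizable, some sequence $(e_{i,j_i})_i$ would tend to $0$. But $v_n(i,j_i)=1$ for $i\ge n$, so the seminorm $x\mapsto\sup_i|x_{i,j_i}|$ is continuous on every $\ell_\infty(v_n)$, and hence on $k_\infty(\mathbb N^2,V)$. It equals $1$ on each $e_{i,j_i}$. This contradiction proves the conjecture.
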